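\documentclass[a4paper,11pt]{amsart}
\usepackage{palatino}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Pic}{Pic}

\title[Prym curves of low Prym-canonical Clifford index]
{A short proof of the classification of Prym curves of low Prym-canonical Clifford index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lelli-Chiesa and Miseri classified the Prym curves of Prym-canonical Clifford index $0$, $1$ and $2$ through a case analysis of linear series on curves of low gonality. We deduce the whole classification from one inequality, which follows from a twisted base point free pencil trick and the classical theorem of Clifford. The inequality also settles the case of index $3$. We include short proofs of their formulas for hyperelliptic and for general Prym curves.
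\end{abstract}
\maketitle

\section{Introduction}
Small values of the Clifford index of a curve correspond to visible defects of its canonical model. Lelli-Chiesa and Miseri \cite{lm} have defined an invariant which plays the same role for the Prym-canonical model, and have described the curves on which it takes its three smallest values. The purpose of this paper is to give a short and uniform proof of their results.

A \emph{Prym curve} $(C,\eta)$ consists of a smooth complex projective curve $C$ of genus $g\ge2$ and a nontrivial line bundle $\eta$ with $\eta^{\otimes2}\simeq\O_C$. For $L\in\Pic(C)$, write $r(L)=h^0(L)-1$ and
\[
\Cliff_\eta(L):=\deg L-h^0(L)-h^0(L\otimes\eta)+1.
\]
Following \cite{lm}, we say that $L$ \emph{contributes} if $L$ and $L\otimes\eta$ are both effective and special. The \emph{Prym-canonical Clifford index} $\Cliff_\eta(C)$ is the least value of $\Cliff_\eta(L)$ on contributing line bundles, and those attaining it are said to \emph{compute} the index. The \emph{Prym-canonical Clifford dimension} $\dim\Cliff_\eta(C)$ is the lexicographically least pair $(r(L),r(L\otimes\eta))$ such that $L$ computes the index and $\deg L\le g-1$.

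The classification consists of the following three statements.

\begin{theorem}[{\cite[Thm 1.1]{lm}}]\label{thm0}
Every Prym curve satisfies $\Cliff_\eta(C)\ge0$. The index vanishes exactly when $|\omega_C\otimes\eta|$ has a base point. This happens exactly when $C$ is hyperelliptic and $\eta=\O_C(p-q)$ for two Weierstrass points $p,q$.
\end{theorem}

\begin{theorem}[{\cite[Thm 1.2]{lm}}]\label{thm1}
For $g\ge3$, one has $\Cliff_\eta(C)=1$ exactly when $\omega_C\otimes\eta$ is base point free and not very ample. This happens exactly when $(C,\eta)$ is not one of the pairs of index $0$ above and $\eta=\O_C(p+q-x-y)$, where $2(p+q)$ and $2(x+y)$ belong to a $g^1_4$.
\end{theorem}

\begin{theorem}[{\cite[Thm 1.3]{lm}}]\label{thm2}
For $g\ge4$, one has $\Cliff_\eta(C)=2$ exactly when $\omega_C\otimes\eta$ embeds $C$ in $\P^{g-2}$ as a curve with a trisecant line.
\end{theorem}

Here and below, intersections with secant spaces are counted with multiplicity. The same authors also determine the index in two further situations.

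\begin{theorem}[{\cite[Thm 1.4]{lm}}]\label{hyper}
Let $w_1,\ldots,w_{2k}$ be distinct Weierstrass points of a hyperelliptic curve $C$, with $1\le k\le\lfloor\frac{g+1}{2}\rfloor$, and let $\eta=\O_C(w_1+\cdots+w_k-w_{k+1}-\cdots-w_{2k})$. Then $\Cliff_\eta(C)=k-1$ and $\dim\Cliff_\eta(C)=(0,0)$.
\end{theorem}

\begin{theorem}[{\cite[Thm 1.5]{lm}}]\label{general}
A general Prym curve of genus $g$ has $\Cliff_\eta(C)=\lfloor\frac{g-1}{2}\rfloor$ and $\dim\Cliff_\eta(C)=(0,0)$.
\end{theorem}

The difficulty in Theorems \ref{thm0}--\ref{thm2} is to show that the dimension is $(0,0)$ whenever the index is at most $2$; the geometric descriptions then follow from Riemann--Roch. In \cite{lm} this is done by bounding the classical Clifford index of $C$ and going through the resulting curves, in three cases for Theorem \ref{thm1} and six for Theorem \ref{thm2}. That analysis uses the degree bounds of Coppens and Martens \cite{cm}, the structure of linear series on bielliptic curves and on curves of gonality $3$, $4$ and $5$, and singular plane models. We replace it by the following result, which holds for every value of the index.

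\begin{theorem}\label{main}
Let $(C,\eta)$ be a Prym curve, and let $L$ have least degree among the line bundles computing $\Cliff_\eta(C)$. Then
\[
r(L)+r(L\otimes\eta)\le\Cliff_\eta(C).
\]
If moreover $\dim\Cliff_\eta(C)\neq(0,0)$, then
\[
2\le r(L)+r(L\otimes\eta)\le\Cliff_\eta(C)-1,
\]
and in particular $\Cliff_\eta(C)\ge3$.
\end{theorem}

The idea is to work with the common square of $L$ and $L\otimes\eta$. The projective space $|L^{\otimes2}|$ contains the two subvarieties $|L|+|L|$ and $|L\otimes\eta|+|L\otimes\eta|$. The minimality of $L$ forces them to be disjoint. This bounds $r(L^{\otimes2})$ from below, and Clifford's theorem bounds it from above.

The model for this argument is the work of Eisenbud, Lange, Martens and Schreyer \cite{elms} on the classical Clifford dimension. They show that a curve embedded by a line bundle $L$ computing a Clifford dimension $\ge3$ lies on no quadric of rank $\le4$, and deduce a lower bound for $h^0(L^{\otimes2})$. Our disjointness statement is a Prym counterpart of theirs: a common point of the two subvarieties would give a quadric of rank $\le4$ containing the image of the \'etale double cover of $C$ under the pullback of $L$. No result of \cite{elms} is needed in the proof.

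It is asked in \cite{lm} whether there are \emph{Prym-exceptional} curves, that is, Prym curves with $\dim\Cliff_\eta(C)\ne(0,0)$. We leave this open for index $\ge4$, but a few more lines exclude index $3$.

\begin{theorem}\label{thm3}
One has $\Cliff_\eta(C)=3$ exactly when $\omega_C\otimes\eta$ embeds $C$ as a curve with a $4$-secant plane and no trisecant line. In this case $\dim\Cliff_\eta(C)=(0,0)$.
\end{theorem}

\subsection{Structure of the paper}
Section \ref{prelim} states the classical facts that we use and interprets the condition $\dim\Cliff_\eta(C)=(0,0)$. Theorem \ref{main} is proved in Section \ref{minimal}, and the classification is read off from it in Section \ref{low}. Section \ref{last} contains the proofs of Theorems \ref{hyper} and \ref{general}. No statement of \cite{lm} is assumed; the elementary observations that we borrow from that paper are credited and proved where they occur.

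\section{Preliminaries}\label{prelim}
We need three textbook facts about a curve $C$ of genus $g\ge2$.

\begin{theorem}[{Clifford, \cite[Ch.~IV, Thm 5.4]{hartshorne}}]\label{clifford}
An effective line bundle $M$ with $0<\deg M\le2g-2$ satisfies $r(M)\le\frac12\deg M$. If equality holds, then $M\simeq\omega_C$ or $C$ is hyperelliptic.
\end{theorem}

The theorem is usually stated for special $M$. For nonspecial $M$ in this range, Riemann--Roch gives $r(M)=\deg M-g<\frac12\deg M$.

\begin{lemma}[{\cite[Ch.~I, p.~41]{acgh}}]\label{g12}
Let $C$ be hyperelliptic and let $M$ be an effective line bundle of degree $\le g$. Then every member of $|M|$ is the sum of the base divisor of $|M|$ and $r(M)$ members of the $g^1_2$.
\end{lemma}

\begin{lemma}[{\cite[Ch.~V]{acgh}}]\label{diff}
Every line bundle of degree $0$ on $C$ has the form $\O_C(D-E)$, with $D$ and $E$ effective of degree $\lfloor\frac{g+1}{2}\rfloor$.
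\end{lemma}

From now on $(C,\eta)$ is a Prym curve, and we set
\begin{align*}
c&:=\Cliff_\eta(C),\\
e&:=\min\{n \mid \eta\simeq\O_C(D-E)\text{ with $D,E$ effective of degree }n\}.
\end{align*}
Since $\eta$ is nontrivial, Lemma \ref{diff} gives
\begin{equation}\label{ebound}
1\le e\le\Big\lfloor\frac{g+1}{2}\Big\rfloor\le g-1.
\end{equation}
By Riemann--Roch, a line bundle $L$ of degree $\le g-1$ contributes as soon as $L$ and $L\otimes\eta$ are effective. Moreover, replacing $L$ by $L\otimes\eta$ or by $\omega_C\otimes L^\vee$ changes neither $\Cliff_\eta(L)$ nor the property of contributing.

The next lemma is essentially contained in the remarks of \cite[\S3.1]{lm}; see also \cite[Lem.~2.1]{cdgk} for $e\le2$.

\begin{lemma}\label{dictionary}
\begin{enumerate}
\item[(i)] The integer $e$ is the least degree of an effective divisor which fails to impose independent conditions on $|\omega_C\otimes\eta|$.
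\item[(ii)] One has $c\le e-1$, with equality if and only if $\dim\Cliff_\eta(C)=(0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For an effective divisor $E$, Riemann--Roch gives
\[
h^0(\omega_C\otimes\eta(-E))=h^0(\omega_C\otimes\eta)-\deg E+h^0(\eta(E)).
\]
The last term is nonzero exactly when $\eta\simeq\O_C(D-E)$ with $D$ effective.

(ii) Write $\eta\simeq\O_C(D-E)$ with $D,E$ effective of degree $e$. By \eqref{ebound}, the line bundle $M=\O_C(E)$ contributes, so
\[
c\le\Cliff_\eta(M)=e-1-r(M)-r(M\otimes\eta)\le e-1.
\]
If $c=e-1$, then $M$ computes the index and $r(M)=r(M\otimes\eta)=0$. Conversely, if $L$ computes the index and $r(L)=r(L\otimes\eta)=0$, then $L$ and $L\otimes\eta$ are effective of degree $c+1$, whence $e\le c+1$.
\end{proof}

\section{Minimal line bundles}\label{minimal}
\subsection{Definition and first properties}
\begin{definition}
A line bundle is \emph{minimal} if it has least degree among those computing $\Cliff_\eta(C)$.
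\end{definition}

Fix a minimal line bundle $L$, and put $d=\deg L$, $r=r(L)$ and $s=r(L\otimes\eta)$. Then $L\otimes\eta$ is minimal too. As $\omega_C\otimes L^\vee$ also computes the index, we have
\begin{equation}\label{degree}
1\le e\le d=c+1+r+s\le g-1.
\end{equation}
Every line bundle $M$ computing the index has degree $c+1+r(M)+r(M\otimes\eta)$, so $\dim\Cliff_\eta(C)=(0,0)$ if and only if $r+s=0$. We shall use minimality in the following form:
\begin{equation}\label{star}
\text{if $B$ and $B\otimes\eta$ are effective and $\deg B<d$, then }\Cliff_\eta(B)\ge c+1.
\end{equation}

The following observation comes from \cite[Prop.~3.1, Lem.~3.2 and \S5.1]{lm}.

\begin{lemma}\label{bpf}
If $r+s>0$, then $L$ and $L\otimes\eta$ are base point free, $r,s\ge1$, and $C$ is not hyperelliptic.
\end{lemma}

\begin{proof}
By symmetry we may assume $s\ge1$. If $p$ were a base point of $L$, then $B=L(-p)$ would have $h^0(B)=r+1$ and $h^0(B\otimes\eta)\ge s\ge1$. Hence $\Cliff_\eta(B)\le c$, against \eqref{star}. So $L$ is base point free of positive degree, and $r\ge1$. The same argument now applies to $L\otimes\eta$. If $C$ were hyperelliptic, Lemma \ref{g12} would make both line bundles equal to $\frac d2\, g^1_2$, and $\eta$ would be trivial.
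\end{proof}

\subsection{The square of a minimal line bundle}
The main step is the next proposition. Its proof is Castelnuovo's base point free pencil trick, applied to two disjoint divisors whose classes differ by $\eta$.

\begin{proposition}\label{key}
There are no divisors $D,D'\in|L|$ and $E,E'\in|L\otimes\eta|$ such that $D+D'=E+E'$.
\end{proposition}

\begin{proof}
Suppose that there are. Write $D=F+A$ and $E=F+A'$, where $F,A,A'$ are effective and $A,A'$ have disjoint supports. Then $\O_C(A'-A)\simeq\eta$, so $A$ and $A'$ have the same degree $a\ge1$. The equality $A+D'=A'+E'$ shows that $A'\le D'$. Set
\[
B:=L(-A),\qquad N:=L(A'),\qquad h:=h^0(L)+h^0(L\otimes\eta)=d+1-c.
\]
Both $B\simeq\O_C(F)$ and $B\otimes\eta\simeq\O_C(D'-A')$ are effective, of degree $d-a<d$. By \eqref{star} we have $\Cliff_\eta(B)\ge c+1$, that is,
\begin{equation}\label{upper}
h^0(B)+h^0(B\otimes\eta)\le h-a-1.
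\end{equation}

Since $A$ and $A'$ are disjoint, their equations give an exact sequence
\[
0\longrightarrow\O_C\longrightarrow\O_C(A)\oplus\O_C(A')\longrightarrow\O_C(A+A')\longrightarrow0.
\]
Tensoring it with $B$ and with $B\otimes\eta$, we obtain
\begin{gather*}
0\longrightarrow B\longrightarrow L\oplus(L\otimes\eta)\longrightarrow N\longrightarrow0,\\
0\longrightarrow B\otimes\eta\longrightarrow(L\otimes\eta)\oplus L\longrightarrow N\otimes\eta\longrightarrow0,
\end{gather*}
and therefore
\begin{equation}\label{lower}
h^0(N)\ge h-h^0(B),\qquad h^0(N\otimes\eta)\ge h-h^0(B\otimes\eta).
\end{equation}
By \eqref{upper}, both right-hand sides are larger than $a$. On the other hand, $d\le g-1$ gives
\[
\chi(N)=\chi(N\otimes\eta)=d+a-(g-1)\le a.
\]
Thus $N$ and $N\otimes\eta$ are effective and special, so $N$ contributes. Adding the inequalities \eqref{lower} and using \eqref{upper} again, we find $h^0(N)+h^0(N\otimes\eta)\ge h+a+1$. Hence
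\[
\Cliff_\eta(N)\le(d+a)-(h+a+1)+1=c-1,
\]
which contradicts the definition of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $(L\otimes\eta)^{\otimes2}\simeq L^{\otimes2}$, addition of divisors defines two morphisms
\[
|L|\times|L|\longrightarrow|L^{\otimes2}|,\qquad
|L\otimes\eta|\times|L\otimes\eta|\longrightarrow|L^{\otimes2}|.
\]
Their fibers are finite, because an effective divisor has finitely many effective subdivisors. Their images are therefore closed subvarieties of dimensions $2r$ and $2s$, and these are disjoint by Proposition \ref{key}. Two closed subvarieties of $\P^n$ whose dimensions add up to at least $n$ always meet, so $r(L^{\otimes2})>2r+2s$. By \eqref{degree}, Theorem \ref{clifford} applies to $L^{\otimes2}$, and we get
\begin{equation}\label{chain}
2(r+s)+1\le r(L^{\otimes2})\le d=c+1+r+s.
\end{equation}
This proves $r+s\le c$.

Now assume $\dim\Cliff_\eta(C)\ne(0,0)$, that is, $r+s>0$. By Lemma \ref{bpf}, we have $r+s\ge2$ and $C$ is not hyperelliptic. Suppose that $r+s=c$. Then equality holds throughout \eqref{chain}, so $L^{\otimes2}\simeq\omega_C$ by Theorem \ref{clifford}, and $g=d+1=2c+2$. Now \eqref{ebound} gives $e\le c+1$, and Lemma \ref{dictionary}(ii) yields $\dim\Cliff_\eta(C)=(0,0)$, a contradiction. Hence $r+s\le c-1$.
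\end{proof}

\section{Prym curves of low Prym-canonical Clifford index}\label{low}
\subsection{Index at most two}
\begin{proof}[Proof of Theorems \ref{thm0}, \ref{thm1} and \ref{thm2}]
The first inequality of Theorem \ref{main} gives $c\ge0$. If $c\le2$, the same theorem gives $\dim\Cliff_\eta(C)=(0,0)$, so $c=e-1$ by Lemma \ref{dictionary}(ii). Since $e\le3$ implies $c\le2$, it follows that
\[
c=n\iff e=n+1\qquad\text{for }n=0,1,2.
\]
It remains to spell out the conditions on $e$ by means of Lemma \ref{dictionary}(i).

The equality $e=1$ holds exactly when $|\omega_C\otimes\eta|$ has a base point. By definition, it also means that $\eta\simeq\O_C(p-q)$ for two points $p\ne q$. In that case $2p\sim2q$, so $C$ is hyperelliptic and $p,q$ are Weierstrass points.

The equality $e=2$ holds exactly when $\omega_C\otimes\eta$ is base point free and not very ample. By definition, it also means that $e\neq1$ and $\eta\simeq\O_C(p+q-x-y)$. In that case $2(p+q)$ and $2(x+y)$ are distinct linearly equivalent divisors, so they span a $g^1_4$.

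The equality $e=3$ holds exactly when $\omega_C\otimes\eta$ is very ample and some divisor of degree $3$ spans only a line in $\P^{g-2}$, that is, when the embedded curve has a trisecant line.
\end{proof}

\subsection{Index three}
Here Theorem \ref{main} leaves a single possibility, which we exclude by the argument of \cite[Prop.~3.5]{lm}.

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that $c=3$ and $\dim\Cliff_\eta(C)\ne(0,0)$, and let $L$ be minimal. By Theorem \ref{main}, Lemma \ref{bpf} and \eqref{degree}, both $|L|$ and $|L\otimes\eta|$ are base point free pencils of degree $6$. They define a morphism $C\to\P^1\times\P^1$. If a fiber contained a divisor $Z$ of degree $2$, then $B=L(-Z)$ and $B\otimes\eta$ would be effective with $\Cliff_\eta(B)\le3$, against \eqref{star}. So $C$ is embedded as a curve of bidegree $(6,6)$. The restriction of $\O(2,-2)$ to $C$ is trivial, which gives an exact sequence
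\[
0\longrightarrow\O_{\P^1\times\P^1}(-4,-8)\longrightarrow\O_{\P^1\times\P^1}(2,-2)\longrightarrow\O_C\longrightarrow0.
\]
By the K\"unneth formula, $H^0(\O(2,-2))=H^1(\O(-4,-8))=0$. Hence $H^0(\O_C)=0$, which is absurd.

Thus $\dim\Cliff_\eta(C)=(0,0)$ and $c=e-1$ whenever $c\le3$. As before, $c=3$ is then equivalent to $e=4$, and Lemma \ref{dictionary}(i) turns this into the stated condition.
\end{proof}

\section{Hyperelliptic and general Prym curves}\label{last}
\subsection{Hyperelliptic curves}
Let $C$ be hyperelliptic. Members of the $g^1_2$ have even multiplicity at every Weierstrass point. By Lemma \ref{g12}, the same holds for the difference of any two linearly equivalent effective divisors of degree $\le g$. In particular, the $2$-torsion line bundle $\eta$ of Theorem \ref{hyper} is nontrivial.

\begin{proof}[Proof of Theorem \ref{hyper}]
Lemma \ref{bpf} gives $\dim\Cliff_\eta(C)=(0,0)$, so $c=e-1$. Clearly $e\le k$. Suppose that $e<k$, and write $\eta\simeq\O_C(D-E)$ with $D,E$ effective of degree $e$. Then
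\[
D+w_{k+1}+\cdots+w_{2k}\sim E+w_1+\cdots+w_k,
\]
and these divisors have degree $e+k\le2k-1\le g$. By the observation above, $D-E$ has odd multiplicity at each of $w_1,\ldots,w_{2k}$. Hence $2e=\deg(D+E)\ge2k$, a contradiction.
\end{proof}

\subsection{General curves}
As in \cite[\S5.2]{lm}, we specialize to the hyperelliptic case. The value of $e$ on a general Prym curve is also given by a theorem of Farkas and Lelli-Chiesa \cite[Thm 1.1]{flc}, which we do not use.

\begin{proof}[Proof of Theorem \ref{general}]
Put $m=\lfloor\frac{g-1}{2}\rfloor$. By \eqref{ebound} and Lemma \ref{dictionary}(ii), every Prym curve of genus $g$ satisfies $c\le e-1\le m$, and $c=m$ implies $\dim\Cliff_\eta(C)=(0,0)$. Theorem \ref{hyper} with $k=m+1$ provides a Prym curve with $c=m$. Since the moduli space $\mathcal R_g$ of Prym curves is irreducible, it suffices to check that the condition $c<m$ is closed in families.

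Let $\mathcal C\to S$ be a family of Prym curves. By semicontinuity, the conditions $h^0(M)\ge i$ and $h^0(M\otimes\eta)\ge j$ define a closed subset of $\Pic^n(\mathcal C/S)$, and its image in $S$ is closed by properness. The locus where $c<m$ is the union of these images over the finitely many triples $(n,i,j)$ with $1\le n\le g-1$, $1\le i,j\le n+1$ and $n-i-j+1<m$. It is therefore closed.
\end{proof}

\end{document}
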